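\documentclass{amsart}
\usepackage{amssymb,cleveref}

\title{Steinitz invariants for direct limits of graded-simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
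\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
Direct limits of sequences of matrix algebras are classified by a Steinitz number and a density. We prove an analogue for algebras graded by a finite abelian group $G$. Kochetov and Yasumura considered unital embeddings of graded matrix algebras over an algebraically closed field and reduced the isomorphism problem to one about ordered $\ZZ G$-modules. We allow an arbitrary field, non-unital embeddings and, under a condition on the center, graded-simple algebras that are not simple. We give explicit complete invariants, which are determined up to the action of a countable abelian group. Over an algebraically closed field, the result covers all semisimple graded-simple algebras. We also show that the group action cannot be dispensed with if $G$ is nontrivial, and that no classification of this form exists for a finite nonabelian group or for a countable abelian group with infinite torsion subgroup.
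\end{abstract}
\maketitle

\section{Introduction}

Direct limits of matrix algebras have a very concrete classification. For unital embeddings, the limit is determined by a Steinitz (supernatural) number, as shown by Glimm \cite{Gl} in the setting of $C^\ast$-algebras. For arbitrary embeddings one adds a real parameter, the density; see Dixmier \cite{Dix} and Baranov \cite{Bar}. Limits of semisimple algebras are classified by their ordered $K_0$ groups \cite{Ell}, but deciding whether two such groups are isomorphic is a problem in its own right.

Both kinds of results have counterparts for group actions. Periodic automorphisms of product type were studied by Kishimoto \cite{Ki} and by Fack and Mar\'echal \cite{FM1,FM2}, and product type and locally representable actions of compact groups by Handelman and Rossmann \cite{HR1,HR2}. More general actions are classified by families of ordered $K_0$ groups in the work of Wang \cite{Wang} and of Chen, Hern\'andez Palomares and Jones \cite{CHJ}. For graded algebras, Hazrat \cite{Haz} used the ordered module $K_0^{\mathrm{gr}}$ to classify ultramatricial algebras over a graded field, and Bahturin and Zaicev \cite{BaZa} described the gradings on finitary matrices.

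Our starting point is the paper \cite{KY} by Kochetov and Yasumura. For a finite abelian group $G$ and an algebraically closed field, they write any limit of unital embeddings of $G$-graded matrix algebras as $\cA\otimes\cD$, where $\cA$ is a limit of elementary gradings and $\cD$ is a graded-division algebra. Their main result \cite[Theorem~22]{KY} reduces the isomorphism problem for such products to a divisibility property of $K_0^{\mathrm{gr}}(\cA)^+$ and an isomorphism between two limits of elementary gradings. The latter amounts to an equality, up to a factor, of two cones, each given as an infinite union \cite[Theorem~16]{KY}.

We strengthen this theorem by weakening its hypotheses and by replacing the cones with invariants of Glimm--Dixmier type (see \Cref{main}). The field is arbitrary, the embeddings need not be unital, and the terms may be any \emph{admissible} graded-simple algebras (\Cref{admissible}), a class that contains all central simple ones. The graded-division parts of the terms need not stabilize. We label the embeddings by elements $c_n$ of the rational group algebra of $G\times\Phi$, where $\Phi$ is a group of characters of $G$. The main invariants are the values of the infinite product $c_1c_2\cdots$ at the real place, which is a probability measure, and at the finite places, which is a Steinitz number. Over an algebraically closed field, we classify in this way all limits of semisimple graded-simple algebras, and no separate invariant is needed for the graded-division part (see \Cref{closed}). We determine which measures and which Steinitz numbers occur (\Cref{range}), though not which pairs of them.

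The invariants are well defined only up to the action of a countable abelian group. \Cref{complexity} shows that this is the best possible form of the answer. Among countable groups that are abelian or finite, a classification up to such an action exists exactly for abelian groups with finite torsion subgroup, and the action can be avoided exactly for torsion-free abelian groups.

Several ingredients are adapted from earlier work. Labels and the idea of a standard form come from \cite{KY}. The use of bimodules in Elliott's intertwining argument follows \cite{Wang,CHJ}. Over $\mathbb{C}$, the facts about bimodules that we need belong to the theory of module categories over pointed fusion categories \cite{ENO}. Supernatural numbers and infinite products of character values appear in \cite{Ki,FM1,FM2,HR1}, whose setting corresponds to unital limits of elementary gradings over $\mathbb{C}$. For ungraded limits over arbitrary fields, see \cite{BGMV}.

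\section{Preliminaries}

Let $\FF$ be a field and $G$ a group with identity $e$. Graded-simple and graded-division algebras are always associative and finite-dimensional over $\FF$. Modules and bimodules over them are graded and finite-dimensional. Homomorphisms preserve degrees, and embeddings need not be unital. We refer to \cite[Chapters 1 and 2]{EK} for background.

\subsection{Embeddings and bimodules}
Every graded-simple algebra has the form $\End_\cD(V)$, where $V$ is a right module over a graded-division algebra $\cD$. Let $f:\End_\cD(V)\to\End_\cE(W)$ be an embedding. By graded Morita equivalence, the $(\End_\cD(V),\cE)$-bimodule $f(1)W$ is isomorphic to $V\otimes_\cD M$ for a nonzero $(\cD,\cE)$-bimodule $M$, unique up to isomorphism. We call $M$ the \emph{bimodule of $f$}. Composition of embeddings corresponds to tensor product of bimodules. Since right $\cE$-modules are completely reducible, we also have the following.
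\begin{itemize}
\item A nonzero bimodule $M$ belongs to some embedding if and only if $V\otimes M$ embeds in $W$. That embedding is unital if and only if $V\otimes M\cong W$.
\item Embeddings with isomorphic bimodules are conjugate by an invertible element of degree $e$.
\end{itemize}

By a \emph{limit} we mean the direct limit $\cA$ of a sequence of embeddings of algebras $\cA_n=\End_{\cD_n}(V_n)$, $n\ge0$. The bimodule of $\cA_n\to\cA_m$ is denoted by $M_{n,m}$. Primes will refer to a second limit $\cA'$.

\begin{lemma}\label{intertwine}
We have $\cA\cong\cA'$ if and only if there are increasing sequences $n_k$ and $m_k$, $(\cD_{n_k},\cD'_{m_k})$-bimodules $U_k$ and $(\cD'_{m_k},\cD_{n_{k+1}})$-bimodules $W_k$ such that
\begin{gather*}
U_k\otimes W_k\cong M_{n_k,n_{k+1}},\qquad W_k\otimes U_{k+1}\cong M'_{m_k,m_{k+1}},\\
V_{n_k}\otimes U_k\hookrightarrow V'_{m_k},\qquad V'_{m_k}\otimes W_k\hookrightarrow V_{n_{k+1}}.
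\end{gather*}
\end{lemma}
\begin{proof}
An isomorphism and its inverse restrict to embeddings $\cA_{n_1}\to\cA'_{m_1}\to\cA_{n_2}\to\cdots$ such that any two consecutive arrows compose to a connecting map. Their bimodules are as required. Conversely, the given bimodules belong to some embeddings. Correct each of these in turn by an inner automorphism, so that its composition with the preceding one is a connecting map. They then induce mutually inverse maps between the limits.
\end{proof}

\subsection{Labels}
Until \Cref{s:other}, the group $G$ is abelian. Fix a finite subgroup $\Phi\le\Hom(G,\FF^\times)$ and put $\Omega=G\times\Phi$. For homogeneous $a$, we write $\phi(a)$ for $\phi(\deg a)$. For $z\in\RR\Omega$, we denote the sum of the coefficients by $|z|$, and inequalities are understood coefficientwise. For a finite subgroup $H\le\Omega$, let $\pi_H=|H|^{-1}\sum_{h\in H}h$.

\begin{definition}\label{admissible}
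A graded-simple algebra with center $Z$ is \emph{admissible} if $Z_e=\FF$ and the characters in $\Phi$ separate the elements of $\Supp Z$.
\end{definition}

The algebra $\End_\cD(V)$ is admissible if and only if $\cD$ is. Central simple algebras are admissible for any $\FF$ and $\Phi$. Now let $G$ be finite and $\Phi=\Hom(G,\FF^\times)$. If $\FF$ contains a primitive root of unity of order $\exp G$, the second condition is automatic. If $\FF$ is algebraically closed, then $\cD$ is a twisted group algebra of a subgroup $T$, and in characteristic $p$ the Sylow $p$-subgroup of $T$ supports a central subalgebra. Hence $\cD$ is admissible if and only if $\operatorname{char}\FF$ does not divide $|T|$, that is, if and only if $\cD$ is semisimple.

Given a $(\cD,\cE)$-bimodule $M$ and $\omega=(g,\phi)\in\Omega$, define the \emph{twist} $M^\omega$ by multiplying all degrees by $g$ and replacing the right action with $m\ast a=\phi(a)ma$. Then
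\begin{equation}\label{twist}
M^\omega\otimes_\cE M'\cong(M\otimes_\cE M')^\omega\cong M\otimes_\cE (M')^{\omega},
\end{equation}
where the first isomorphism is $m\otimes m'\mapsto\phi(m')\,m\otimes m'$.

\begin{lemma}\label{transitive}
Let $\cD$ and $\cE$ be admissible graded-division algebras. Then all $(\cD,\cE)$-bimodules are completely reducible, and any two simple ones are twists of each other.
\end{lemma}
\begin{proof}
The bimodules are the right modules over $\cB=\cD^{\mathrm{op}}\otimes\cE$, and $\Phi$ acts on $\cB$ through the second factor. Let $I\ne0$ be a $\Phi$-invariant graded ideal. Fix a homogeneous basis $\{y_j\}$ of $\cE$ and take a nonzero homogeneous $\sum d_j\otimes y_j\in I$ with the fewest nonzero $d_j$. We may assume that one $d_j$ is $1$. Commutators with homogeneous elements $d\otimes1$ are then shorter, so all $d_j$ are central. The same argument in the second factor, applied to $I\cap(Z(\cD)\otimes\cE)$, gives a nonzero homogeneous element of $I\cap(Z(\cD)\otimes Z(\cE))$.

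The nonzero components of $Z(\cE)$ are one-dimensional, and $\Phi$ acts on them by distinct characters. So $I$ contains some $z\otimes z'$ with nonzero homogeneous factors, and $I=\cB$. It follows that the graded radical of $\cB$ is zero and that $\Phi$ permutes the graded-simple components of $\cB$ transitively. Each component has a unique simple module up to shift.
\end{proof}

From now on, all graded-division algebras are admissible unless stated otherwise. Let $P$ be a simple $(\cD,\cE)$-bimodule. Denote by $H(\cD,\cE)$ the finite group $\{\omega\mid P^\omega\cong P\}$ and by $r(\cD,\cE)$ the rank of $P$ over $\cE$. Neither depends on $P$. Put
\[
\kappa(\cD,\cE)=r(\cD,\cE)\,\pi_{H(\cD,\cE)},\qquad\Lambda(\cD,\cE)=\kappa(\cD,\cE)\,\ZZ_{\ge0}\Omega,\qquad H_\cD=H(\cD,\cD).
\]
The dual space of $P$ is a simple $(\cE,\cD)$-bimodule, so $H(\cE,\cD)=H(\cD,\cE)$ and $r(\cE,\cD)\dim\cD=r(\cD,\cE)\dim\cE$. Note that $r(\cD,\cD)=r(\FF,\cD)=1$, that $H(\FF,\cD)=\Supp\cD\times\Phi$, and that $H_\cD\subseteq H(\cD,\cE)$ by \eqref{twist}.

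\begin{definition}
Let $M$ be a $(\cD,\cE)$-bimodule. Choose a simple bimodule $P$ with $P_e\ne0$ and write $M\cong\bigoplus_\omega(P^\omega)^{\oplus a_\omega}$. The element $\kappa(\cD,\cE)\sum_\omega a_\omega\omega$ is called a \emph{label} of $M$.
\end{definition}

For a fixed $P$, labels give a bijection between the isomorphism classes of bimodules and $\Lambda(\cD,\cE)$. If $c$ is a label of $M$, then $|c|$ is the rank of $M$ over $\cE$. Changing $P$ multiplies $c$ by an element of $\Omega$. For right $\cE$-modules, that is, for $\cD=\FF$, the only choice is $P=\cE$. So their labels are unique, and one such module embeds in another if and only if their labels satisfy $x\le x'$.

\begin{lemma}\label{product}
If $c$ is a label of a $(\cD,\cE)$-bimodule $M$ and $c'$ is a label of an $(\cE,\cE')$-bimodule $M'$, then $cc'$ is a label of $M\otimes M'$. Moreover, $H(\cD,\cE')\subseteq H(\cD,\cE)H(\cE,\cE')$, and $r(\cD,\cE')$ divides $r(\cD,\cE)r(\cE,\cE')$.
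\end{lemma}
\begin{proof}
Let $P$ and $P'$ be the chosen simple bimodules, $X=P\otimes P'$ and $K=H(\cD,\cE)H(\cE,\cE')$. By \eqref{twist}, $X^\omega\cong X$ for $\omega\in K$. For any $\omega,\eta\in\Omega$, adjunction gives isomorphisms of spaces of bimodule maps
\begin{align*}
\Hom(X^\omega,X)&\cong\Hom(P^\omega,P\otimes_\cE\End_{\cE'}(P')),\\
\Hom(\cE^\eta,\End_{\cE'}(P'))&\cong\Hom((P')^\eta,P').
\end{align*}
By the second one and \Cref{transitive}, $\End_{\cE'}(P')$ is a sum of bimodules $\cE^\eta$ with $\eta\in H(\cE,\cE')$. By the first one, $\Hom(X^\omega,X)\ne0$ then implies $\omega\in K$.

Since $X_e\ne0$, there is a simple summand $Q$ of $X$ with $Q_e\ne0$. By the above, $Q^\omega$ occurs in $X$ exactly when $\omega\in K$, and always with the same multiplicity. Thus $H(\cD,\cE')\subseteq K$, and the label of $X$ with respect to $Q$ is a multiple of $\pi_K$. Comparing ranks, we obtain the divisibility and see that this label is $\kappa(\cD,\cE)\kappa(\cE,\cE')$. The first claim follows by additivity and \eqref{twist}.
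\end{proof}

\subsection{An isomorphism criterion}
Assume that the torsion subgroup of $G$ is finite. It is then a direct factor, so $\QQ\Omega$ is a finite product of integral domains. Let $\KK$ be its total ring of fractions. Every element of $\KK$ generates the same ideal as a unique idempotent of $\QQ\Omega$, which we call its \emph{carrier}.

For a limit $\cA$, let $x_n$ be the label of $V_n$ and let $c_n$ be a label of $M_{n-1,n}$. Then $x_{n-1}c_n\le x_n$, with equality for unital embeddings. Passing to a subsequence replaces the $c_n$ with products of consecutive ones. So we may assume that the sequence is \emph{reduced}: all $c_n$ have the same carrier $\eps$. (Take the sum of the primitive idempotents that annihilate only finitely many $c_n$.) Put $b_0=\eps$ and $b_n=c_1\cdots c_n$. All quotients below are taken in $\eps\KK$; in particular, $x_n/b_n$ means $\eps x_n/b_n$.

Write $\cD\sim\cE$ if $H(\cD,\cE)$ fixes $\eps$. This relation is symmetric and, by \Cref{product}, transitive. It holds whenever some $c\in\Lambda(\cD,\cE)$ has $\eps c$ invertible in $\eps\KK$. So all $\cD_n$ lie in the class
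\[
\fD=\{\cE\mid\cE\sim\cD_0\}.
\]
By \Cref{product} again, the idempotent $\theta=\eps\kappa(\FF,\cE)$ is the same for all $\cE\in\fD$. Note that $\eps x_n=\theta x_n$.

\begin{proposition}\label{criterion}
The limits of two reduced sequences are isomorphic if and only if $\eps=\eps'$ and there is an invertible $\lambda\in\eps\KK$ such that, for every $n$ and all sufficiently large $m$,
\begin{gather}
\lambda b'_m/b_n\in\Lambda(\cD_n,\cD'_m),\qquad\lambda^{-1}b_m/b'_n\in\Lambda(\cD'_n,\cD_m),\tag{I}\label{I}\\
x_n\lambda b'_m/b_n\le x'_m,\qquad x'_n\lambda^{-1}b_m/b'_n\le x_m.\tag{II}\label{II}
\end{gather}
In this case $\fD=\fD'$.
\end{proposition}
\begin{proof}
Write $y\approx z$ if $y\in\Omega z$. Suppose $\cA\cong\cA'$, and let $u_k$, $w_k$ be labels of the bimodules in \Cref{intertwine}. Then
\[
u_kw_k\approx b_{n_{k+1}}/b_{n_k},\qquad w_ku_{k+1}\approx b'_{m_{k+1}}/b'_{m_k}.
\]
The product $u_1w_1u_2w_2$ has carrier $\eps$ and a factor with carrier $\eps'$, so $\eps\eps'=\eps$. By symmetry, $\eps=\eps'$. Hence $\eps u_k$ and $\eps w_k$ are invertible, $\fD=\fD'$ and $\theta=\theta'$.

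Put $\lambda_k=u_kb_{n_k}/b'_{m_k}$ and $\lambda'_k=w_kb'_{m_k}/b_{n_{k+1}}$. Then $\lambda_k\lambda'_k\approx\eps\approx\lambda'_k\lambda_{k+1}$. Tensor the isomorphisms of \Cref{intertwine} with the right modules $\cD_{n_k}$ and $\cD'_{m_k}$. Since labels of right modules are unique, we get $\theta\lambda_k\lambda'_k=\theta=\theta\lambda'_k\lambda_{k+1}$. Thus $\lambda=\lambda_1$ satisfies $\lambda\approx\lambda_k$ and $\theta\lambda=\theta\lambda_k$ for all $k$. For $n<n_k$ and $m>m_k$, the element $\lambda_kb'_m/b_n$ is a label of $M_{n,n_k}\otimes U_k\otimes M'_{m_k,m}$. So the first halves of \eqref{I} and \eqref{II} hold for $\lambda_k$, and hence for $\lambda$. The second halves follow in the same way from $\lambda'_k$.

Conversely, \eqref{I} gives $\fD=\fD'$ and $\theta=\theta'$. Choose $n_k$ and $m_k$ so that \eqref{I} and \eqref{II} apply to $u_k=\lambda b'_{m_k}/b_{n_k}$ and $w_k=\lambda^{-1}b_{n_{k+1}}/b'_{m_k}$. Let $U_1$ have label $u_1$. Suppose that $U_k$ has been chosen, with a label $\eta u_k$ where $\eta\in\Omega$ fixes $\theta$. Let $W$ have label $w_k$. Then $U_k\otimes W$ has a label $\approx b_{n_{k+1}}/b_{n_k}$, so $U_k\otimes W^\omega\cong M_{n_k,n_{k+1}}$ for some $\omega$. Tensoring with the right module $\cD_{n_k}$ shows that $\omega$ fixes $\theta$. Put $W_k=W^\omega$, and construct $U_{k+1}$ from $W_k$ in the same way. Now $V_{n_k}\otimes U_k$ has label $x_{n_k}u_k$ and $V'_{m_k}\otimes W_k$ has label $x'_{m_k}w_k$. By \eqref{II}, \Cref{intertwine} applies.
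\end{proof}

\begin{remark}\label{cones}
Put $K^+(\cE)=\bigcup_n\Lambda(\cE,\cD_n)/b_n$. Condition \eqref{I} says that $\lambda K^+(\cE)=K'^+(\cE)$ for all $\cE$ occurring in the two sequences. Indeed, \eqref{I} implies this by \Cref{product}, and the converse follows from $1/b_n\in K^+(\cD_n)$. For unital sequences, the embeddings in the proof of \Cref{intertwine} are unital, so \eqref{II} can be replaced with $\lambda x_0=\eps x'_0$. Thus \Cref{criterion} extends \cite[Theorem~16]{KY}, and it is of the same type as the criteria in \cite{Wang,CHJ}.
\end{remark}

\section{Invariants of direct limits in standard form}

In this section and the next, $G$ is finite and abelian, so $\KK=\QQ\Omega$.

\begin{definition}
A reduced sequence is in \emph{standard form} if the elements of $\Omega$ occurring in $c_n$ form a subgroup $N$ independent of $n$, and the limit
\[
\mu=\lim_{n\to\infty}b_n/|b_n|\in\RR N
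\]
exists.
\end{definition}

\begin{lemma}
Every limit can be presented in standard form.
\end{lemma}
\begin{proof}
Let $N$ be the smallest subgroup such that almost all $c_n$ are concentrated on a coset of $N$, and discard the initial terms where this fails. Replacing the $V_n$ with twists does not change the algebras, and it allows us to multiply the $c_n$ by arbitrary elements of $\Omega$. So we may assume that the identity occurs in every $c_n$.

For fixed $k$, the sets of elements occurring in $c_k\cdots c_m$ increase with $m$. The final one is stable under multiplication by the elements occurring in $c_m$ for all large $m$. These generate $N$, so the final set is $N$. Hence a subsequence satisfies the first condition. Further subsequences retain it, so we can also make the sequence reduced and, by compactness, convergent.
\end{proof}

Fix a sequence in standard form. Since $\eps$ is a polynomial in $c_1$, it lies in $\QQ N$. Put
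\[
\LL=\eps\QQ N,\qquad R=\eps\ZZ N,\qquad\LL^\times_+=\{\lambda\in\LL^\times\mid|\lambda|>0\}.
\]
Then $\LL$ is a product of cyclotomic fields and $R$ is an order in $\LL$.

The element $\mu$ is a probability measure on $N$. So is
\[
\mu_n=|b_n|\,\mu/b_n=\lim_{m\to\infty}\frac{c_{n+1}\cdots c_m}{|c_{n+1}\cdots c_m|}.
\]
Since $\mu_n=c_{n+1}\mu_{n+1}/|c_{n+1}|$, every $\mu_n$ is strictly positive on $N$.

We now define Steinitz numbers. For $y,z\in\LL^\times$, we say that $y$ \emph{divides} $z$ if $z/y\in R$. A \emph{chain} is a sequence in $\LL^\times$ in which each term divides the next. For a maximal ideal $\fm$ of $R$, the subscript $\fm$ denotes localization.

\begin{definition}
The \emph{Steinitz number} $\lim z_n$ of a chain is the family $\bn=(\bn_\fm)$, indexed by the maximal ideals of $R$, defined as follows. If $z_{n+1}/z_n\in\fm$ for infinitely many $n$, then $\bn_\fm=\infty$. Otherwise, $\bn_\fm$ is the eventual class of $z_n$ in $\LL_\fm^\times/R_\fm^\times$.
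\end{definition}

The group $\LL^\times$ acts on Steinitz numbers by multiplication, fixing the value $\infty$. If $|N|\notin\fm$, then $R_\fm$ is a discrete valuation ring, so $\bn_\fm$ is just an exponent in $\ZZ\cup\{\infty\}$.

\begin{lemma}\label{heights}
An element $y\in\LL^\times$ divides some $z_n$ if and only if $\bn_\fm/y\in R_\fm$ whenever $\bn_\fm\ne\infty$. Two chains have the same Steinitz number if and only if each term of either one divides a term of the other.
\end{lemma}
\begin{proof}
Let $K=\bigcup_nz_n^{-1}R$. If $\bn_\fm\ne\infty$, then $K_\fm=\bn_\fm^{-1}R_\fm$. If $\bn_\fm=\infty$, then $K_\fm=\LL_\fm$, because $qR_\fm$ contains a power of $\fm$ for every integer $q>0$. The $R_\fm$-module $\LL_\fm$ is not cyclic. Both claims follow, since membership in $K$ is a local property.
\end{proof}

For $\cE,\cE'\in\fD$, we have $\eps\kappa(\cE,\cE')=r(\cE,\cE')\eps$. Taking components along $N$, we get
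\begin{equation}\label{integral}
\Lambda(\cE,\cE')\cap\LL\subseteq r(\cE,\cE')R.
\end{equation}
In particular, $r(\cE,\cD_{n-1})c_n=\kappa(\cE,\cD_{n-1})c_n\in r(\cE,\cD_n)R$. So we can define
\[
\bn(\cE)=\lim b_n/r(\cE,\cD_n)\qquad(\cE\in\fD).
\]
If $\cD_n=\cD$ for all $n$, this family reduces to the single Steinitz number $\bn=\lim b_n$, since $\bn(\cE)=\bn/r(\cE,\cD)$.

Finally, put $s_n=x_n/b_n$. For $y\in\RR\Omega$ and a coset $C$ of $N$, let $y_C$ be the part of $y$ concentrated on $C$. With $y_n=x_n-x_{n-1}c_n\ge0$, we have
\[
(s_n-s_{n-1})_C=(y_n)_C/b_n,\qquad(s_n-s_{n-1})_C\,\mu=(y_n)_C\,\mu_n/|b_n|.
\]
The last element is strictly positive on $C$ unless $(y_n)_C=0$.

\begin{definition}
A coset $C$ is \emph{closed} if $(y_n)_C=0$ for almost all $n$, and \emph{open} otherwise. The \emph{density} $\sigma$ records the type of each coset together with
\[
\sigma_C=\begin{cases}\text{the eventual value of }(s_n)_C&\text{if $C$ is closed},\\ \lim_{n\to\infty}(s_n)_C\,\mu\in(0,\infty]^C&\text{if $C$ is open}.\end{cases}
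\]
\end{definition}

For a unital sequence, all cosets are closed and $\sigma=\eps x_0$. For $\omega\in\Omega$ and $\lambda\in\LL^\times_+$, we define $(\omega,\lambda)\cdot\sigma$ by multiplying the closed components by $\lambda$ and the open ones by $|\lambda|$, and then translating all components, with their types, by $\omega$.

\section{Main results}

\begin{Thm}\label{main}
Let $G$ be a finite abelian group and $\FF$ any field. Let $\cA$ and $\cA'$ be direct limits of sequences of admissible graded-simple algebras, with arbitrary embeddings, in standard form. Then $\cA\cong\cA'$ if and only if $N=N'$, $\eps=\eps'$, $\fD=\fD'$, and there exist $\omega\in\Omega$ and $\lambda\in\LL^\times_+$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\lambda\mu'=|\lambda|\mu$,
\item $\lambda\bn'(\cE)=\bn(\cE)$ for all $\cE\in\fD$,
\item $\sigma'=(\omega,\lambda)\cdot\sigma$.
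\end{enumerate}
\end{Thm}
\begin{proof}
By \Cref{criterion}, we may assume that $\eps=\eps'$ and $\fD=\fD'$.

\emph{Step 1: the group $N$.} Suppose that $\tilde\lambda$ satisfies \eqref{I}. For large $m$ and then large $l$, the elements $u_m=\tilde\lambda b'_m$ and $\tilde\lambda^{-1}b_l/b'_m$ are nonnegative, and their product is $b_l$. So $u_m$ is concentrated on a coset of $N$. Since $u_{m+1}=u_mc'_{m+1}$, we get $N'\subseteq N$, and by symmetry $N=N'$. Also $\tilde\lambda=u_m/b'_m=\omega\lambda$ with $\omega\in\Omega$ and $\lambda\in\LL^\times_+$. Condition \eqref{I} is not affected by factors from $\Omega$. So we assume from now on that $N=N'$ and $\lambda\in\LL^\times_+$.

\emph{Step 2: positivity.} We claim that the elements in \eqref{I} are nonnegative, for every $n$ and all large $m$, if and only if $g\lambda$ satisfies (i) for some $g\in N$.

If (i) holds, then $\lambda b'_m/(|b'_m|b_n)$ converges to $|\lambda|\mu_n/|b_n|$, which is strictly positive on $N$. The other half is symmetric. Conversely, assume nonnegativity and put $\tilde\mu=\lambda\mu'/|\lambda|$. Then $\nu_n=|b_n|\tilde\mu/b_n$ is a probability measure on $N$, and $\tilde\mu=\nu_nb_n/|b_n|$. Passing to a limit point, we get $\tilde\mu=\nu\mu$ for a probability measure $\nu$. By symmetry, $\mu=\nu'\tilde\mu$ for a probability measure $\nu'$. Thus each of $\mu$ and $\tilde\mu$ is a convex combination of translates of the other, so they have the same Euclidean norm. By strict convexity of that norm, $\tilde\mu$ is a translate of $\mu$.

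\emph{Step 3: integrality.} Assuming (i), we claim that \eqref{I} is equivalent to (ii).

Suppose \eqref{I} holds. By \eqref{integral} and \Cref{product}, for every $n$ and all large $m$,
\[
\frac{\lambda b'_m/r(\cE,\cD'_m)}{b_n/r(\cE,\cD_n)}=\frac{\lambda b'_m}{r(\cD_n,\cD'_m)\,b_n}\cdot\frac{r(\cE,\cD_n)\,r(\cD_n,\cD'_m)}{r(\cE,\cD'_m)}\in R.
\]
The symmetric statement also holds, and \Cref{heights} gives (ii).

Conversely, apply (ii) to $\cE=\cD_n$. The element $b_n$ is a term of the chain defining $\bn(\cD_n)$, so $\lambda b'_m/b_n=r(\cD_n,\cD'_m)\eps a$ for some $m$ and some $a\in\ZZ N$. For $l>m$, \Cref{product} gives
\[
\lambda b'_l/b_n=a\,\kappa(\cD_n,\cD'_m)\,c'_{m+1}\cdots c'_l\in\kappa(\cD_n,\cD'_l)\,\ZZ\Omega.
\]
For large $l$, this element is nonnegative by Step 2, so it belongs to $\Lambda(\cD_n,\cD'_l)$. The other half of \eqref{I} is symmetric.

\emph{Step 4: density.} Assuming (i), we claim that \eqref{II} holds for $\omega\lambda$ if and only if (iii) holds.

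Order $\eps\QQ\Omega$ by declaring $y\succeq0$ if $yb_n\ge0$ for large $n$. This is equivalent to the following: for each coset $C$, either $y_C=0$ or $y_C\mu$ is strictly positive on $C$. Indeed, the condition is sufficient because $b_n/|b_n|\to\mu$, and necessary because $y_C\mu=y_Cb_n\mu_n/|b_n|$. By (i), multiplication by $\omega\lambda$ carries this order to the corresponding order $\succeq'$ for $\cA'$.

Since $s'_mb'_l\le x'_l$ for $l>m$, and likewise for $\cA$, condition \eqref{II} says that the increasing sequences $\omega\lambda s_n$ and $s'_m$ are cofinal with each other for $\succeq'$. This can be tested on each coset separately. On a closed coset the sequence has a greatest term, and on an open one it does not. Two sequences with greatest terms are cofinal if and only if these terms are equal. Two sequences without greatest terms are cofinal if and only if their products with $\mu'$ have the same limit, because no coordinate of such a limit is attained. As $\lambda s_n\mu'=|\lambda|s_n\mu$, the claim follows.

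The four steps and \Cref{criterion} prove the theorem. In the ``only if'' direction, the element $g$ of Step 2 is moved from $\omega$ to $\lambda$.
\end{proof}

\begin{corollary}\label{constant}
Suppose that $\cD_n=\cD$ and $\cD'_n=\cD'$ for all $n$, and let $d=r(\cD,\cD')r(\cD',\cD)$. Then the conditions $\fD=\fD'$ and \textup{(ii)} in \Cref{main} can be replaced with the following: $H(\cD,\cD')$ fixes $\eps$, $d\bn=\bn$ and $\lambda\bn'=\bn$.
\end{corollary}
\begin{proof}
The first condition is equivalent to $\fD=\fD'$. For $\cE=\cD$ and $\cE=\cD'$, condition (ii) reads $\lambda\bn'=r(\cD,\cD')\bn$ and $\bn=r(\cD',\cD)\lambda\bn'$. So it implies $d\bn=\bn$, which means that $\bn_\fm=\infty$ whenever $d\in\fm$. In that case $\bn$ is fixed by every positive rational number composed of primes dividing $d$. By \Cref{product}, $r(\cE,\cD)/r(\cE,\cD')$ is such a number, so (ii) becomes $\lambda\bn'=\bn$.
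\end{proof}

Taking $\Phi=1$, we obtain an explicit form of \cite[Theorem~22]{KY} that is valid over any field.

\begin{corollary}\label{tensor}
Let $\cA$ and $\cA'$ be limits of unital embeddings of matrix algebras with elementary gradings, in standard form for $\Phi=1$. Let $\cD$ and $\cD'$ be graded-division algebras that are central simple, with supports $T$ and $T'$. Let $\Delta$ be the graded-division part of $\cD^{\mathrm{op}}\otimes\cD'$. Then $\cA\otimes\cD\cong\cA'\otimes\cD'$ if and only if $N=N'$, $\eps=\eps'$, $\Supp\Delta$ fixes $\eps$, $(\dim\Delta)\bn=\bn$, and there are $g\in G$ and $\lambda\in\LL^\times_+$ with
\[
\lambda\mu'=|\lambda|\mu,\qquad\lambda\bn'=\bn,\qquad g\lambda x_0\pi_T=\eps x'_0\pi_{T'}.
\]
\end{corollary}
\begin{proof}
Write $\cD^{\mathrm{op}}\otimes\cD'=\End_\Delta(P)$, where $P$ has rank $k$. Then $H(\cD,\cD')=\Supp\Delta$. Since $\dim P=k\dim\Delta$ and $\dim\cD\dim\cD'=k^2\dim\Delta$, we get $d=\dim\Delta$. In particular, $H_\cD=1$, because $\cD^{\mathrm{op}}\otimes\cD\cong\End_\FF(\cD)$. So tensoring with $\cD$ leaves the labels $c_n$ unchanged and replaces $x_0$ with $x_0\pi_T$. Now apply \Cref{constant}.
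\end{proof}

For example, $\cA\otimes\cD\cong\cA$ if and only if $T$ fixes $\eps$ and $(\dim\cD)\bn=\bn$. If $\FF$ is algebraically closed, the second condition follows from the first, since $\dim\cD=|T|$ and a $T$-invariant element of $\ZZ N$ is a multiple of $|T|\pi_T$. Thus the divisibility by $|T|$ in \cite[Theorem~19(iii)]{KY} is redundant.

\begin{example}\label{order2}
Let $G=\{e,g\}$, $\Phi=1$ and $\cD_n=\FF$. Identify $\QQ G$ with $\QQ\times\QQ$, the first coordinate being $|z|$. Let $c_n=(u_n,v_n)$, where $0<v_n<u_n$ are integers of the same parity. Then $\mu=(1,t)$ with $t=\prod v_n/u_n$, and $\bn$ amounts to the ordinary Steinitz numbers $\mathbf u=\prod u_n$ and $\mathbf v=\prod v_n$. For unital limits with $x_0=e$, the triple $(\mathbf u,\mathbf v,t)$ is a complete invariant. For $x_0=e+g$, it is a complete invariant up to replacing $(\mathbf v,t)$ with $(q\mathbf v,qt)$, $q\in\QQ_{>0}$; compare \cite{FM1}.

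At the other extreme, for any $G$, the case $c_n=1$ gives the elementary gradings on finitary matrices \cite{BaZa}. There the only invariant is the function $\sigma:G\to\ZZ_{\ge0}\cup\{\infty\}$, up to translation.
\end{example}

Now let $\FF$ be algebraically closed and $\Phi=\Hom(G,\FF^\times)$. An admissible $\cD$ has a homogeneous basis $X_t$, $t\in T$, with $X_sX_t=\beta(s,t)X_tX_s$ for a bicharacter $\beta$. An isomorphism $\cD^{(t,\phi)}\to\cD$ is right multiplication by an element of degree $t$, so
\[
H_\cD=\{(t,\phi)\in T\times\Phi\mid\phi|_T=\beta(t,\cdot)\}.
\]

\begin{lemma}\label{lagrangian}
In this setting, $H(\cD,\cE)=H_\cD H_\cE$ and $r(\cD,\cE)r(\cE,\cD)=[H(\cD,\cE):H_\cD]$.
\end{lemma}
\begin{proof}
Let $T'$, $\beta'$ and $X'_t$ refer to $\cE$. Let $P$ be a simple bimodule with $P_e\ne0$, so $\Supp P=TT'$. We must show that any $(g,\phi)\in H(\cD,\cE)$ lies in $H_\cD H_\cE$. We have $g\in TT'$, and $H_\cD$ and $H_\cE$ project onto $T$ and $T'$. So we may assume $g=e$.

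The operators $p\mapsto X_up(X'_u)^{-1}$, $u\in U=T\cap T'$, form an irreducible projective representation on $P_e$, with commutation factor $\gamma=\beta/\beta'$. For $u$ in the radical of $\gamma$, the operator is a scalar, which twisting multiplies by $\phi(u)^{-1}$. Hence $\phi$ is trivial on the radical, and $\phi|_U=\gamma(u,\cdot)$ for some $u\in U$. Dividing by the quotient of elements of $H_\cD$ and $H_\cE$ that lie over $u$, we may assume $\phi|_U=1$. Then $\phi$ is the product of a character trivial on $T$ and a character trivial on $T'$, so $(e,\phi)\in H_\cD H_\cE$.

The $(\cD,\cD)$-bimodule $\End_\cE(P)$ has rank $r(\cD,\cE)r(\cE,\cD)$. It contains $\cD^\omega$ with multiplicity $\dim\Hom(P^\omega,P)$, which is $1$ for $\omega\in H(\cD,\cE)$ and $0$ otherwise. This proves the second formula.
\end{proof}

There are now only finitely many graded-division algebras up to isomorphism. So every limit has a standard form with constant $\cD_n$, and hence a single Steinitz number $\bn$.

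\begin{Thm}\label{closed}
Let $G$ be a finite abelian group, $\FF$ an algebraically closed field and $\Phi=\Hom(G,\FF^\times)$. Let $\cA$ and $\cA'$ be direct limits of sequences of semisimple graded-simple algebras, with arbitrary embeddings, presented as above. Then $\cA\cong\cA'$ if and only if $N=N'$, $\eps=\eps'$, and there are $\omega\in\Omega$ and $\lambda\in\LL^\times_+$ such that
\[
\lambda\mu'=|\lambda|\mu,\qquad\lambda\bn'=\bn,\qquad\sigma'=(\omega,\lambda)\cdot\sigma.
\]
Moreover, $\cA$ is a limit of matrix algebras over a given semisimple graded-division algebra $\cE$ if and only if $H_\cE$ fixes $\eps$.
\end{Thm}
\begin{proof}
Let $\cD_n=\cD$. The group $H_\cD$ fixes $\eps$, and so does $H_\cE$ if $\cA$ is a limit of matrix algebras over $\cE$, because $\eps$ is an invariant. Conversely, suppose that $H_\cE$ fixes $\eps$. Then so does $H=H(\cD,\cE)$, by \Cref{lagrangian}. Put $d=[H:H_\cD]$. Since $c_n\in\pi_{H_\cD}\ZZ_{\ge0}\Omega$ is $H$-invariant,
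\[
c_n\in d\pi_H\ZZ_{\ge0}\Omega=\kappa(\cD,\cE)\Lambda(\cE,\cD).
\]
Hence $M_{n-1,n}\cong P\otimes_\cE W_n$ for a simple $(\cD,\cE)$-bimodule $P$ and some $W_n$. So the embedding $\cA_{n-1}\to\cA_n$ factors through $\End_\cE(V_{n-1}\otimes P)$, which proves the last assertion. We also see that $c_n\in dR$ for all $n$, so $d\bn=\bn$. Taking $\cE=\cD'$, we conclude that the first two conditions of \Cref{constant} follow from $\eps=\eps'$.
\end{proof}

\begin{remark}
Semisimplicity cannot be omitted. Let $\operatorname{char}\FF=p$ and $G=\ZZ_p\times\ZZ_p$, so $\FF G=\FF[X,Y]/(X^p,Y^p)$. The functor $M\mapsto M_e$ is a tensor equivalence from graded $(\FF G,\FF G)$-bimodules to ungraded representations of $G$. For $t\in\FF$, take a limit in which every $M_{n-1,n}$ corresponds to $L_t=\FF G/(X+tY)$. If the limits for $s$ and $t$ are isomorphic, then, by \Cref{intertwine}, a tensor power of $L_s$ is a tensor factor of a tensor power of $L_t$. The rank variety of $L_t$ is the line through $(1,t)$, and the variety of a tensor product is the intersection of the varieties of the factors \cite[\S\S5.7, 5.8]{Ben}. So $s=t$. Thus there are at least $|\FF|$ isomorphism classes, whereas the invariants of \Cref{closed} take at most $2^{\aleph_0}$ values.
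\end{remark}

We return to an arbitrary field and determine the values of $\mu$ and $\bn$ for constant $\cD_n=\cD$. If $N=H_\cD$, then $\mu=\pi_N$, $R\cong\ZZ$, and $\bn$ is any ordinary Steinitz number.

\begin{proposition}\label{range}
Let $H_\cD<N\le\Omega$, and let $\eps\in\QQ N$ be an idempotent fixed by $H_\cD$ with $|\eps|=1$. Put $J=R\cap\pi_{H_\cD}\ZZ N$. For limits in standard form with these $\cD$, $N$ and $\eps$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item a probability measure $\mu\in\eps\RR N$ occurs if and only if it is strictly positive on $N$ and $\mu\RR N=\pi_K\RR N$ for some subgroup $K\le N$;
\item a Steinitz number $\bn$ occurs if and only if it comes from a chain $z_k\in R$ with $|z_k|$ unbounded, and $\bn_\fm=\infty$ for all $\fm\supseteq J$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $J$ is an ideal containing $|N|R$. The possible labels $c_n$ are the elements of $J\cap\LL^\times$ that are strictly positive on $N$.

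(a) A limit point $\nu$ of the $\mu_n$ lies in $\mu\RR N$ and satisfies $\nu\mu=\mu$. So it is an idempotent probability measure generating this ideal, and hence has the form $\pi_K$.

Conversely, for $0<\delta<1$, let $\nu_\delta=(1-\delta)\pi_K+\delta\pi_N$ and $y_\delta=\mu\nu_\delta^{-1}+\delta(\eps-\pi_K)$, the inverse being taken in $\pi_K\RR N$. Then $y_\delta$ is invertible in $\eps\RR N$, $\mu/y_\delta=\nu_\delta$ is strictly positive, and $y_\delta\to\mu$ as $\delta\to0$. By density, we can choose inductively $y_0=\eps$ and $y_n\in\LL^\times$ such that $y_n\to\mu$ and both $\mu/y_n$ and $y_n/y_{n-1}$ are strictly positive on $N$. Let $c_n\in J$ be a positive integer multiple of $y_n/y_{n-1}$.

(b) Necessity holds because $c_n\in J$ and $|c_n|\ge2$. For sufficiency, it is enough to find, for each $l$, elements $w\in R\cap\LL^\times$ such that $z_lw$ divides some $z_k$ and $w/|w|$ is arbitrarily close to $\pi_N$. Indeed, given $b_{n-1}$, we then take $b_n=\pm z_lw$ with $l$ so large that $z_l/b_{n-1}\in J$, and with $w$ chosen so that $b_n/b_{n-1}$ is strictly positive.

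If infinitely many primes divide the numbers $|z_k|$, take $w=\eps+(q-1)\pi_N$, where $q\equiv1\pmod{|N|}$ is a large product of distinct such primes not dividing $|z_l|$. Otherwise, $\bn_\fm=\infty$ for some $\fm=\{z\in R\mid |z|\in p\ZZ\}$. Let $N_0\le N$ consist of the elements of order prime to $p$. Choose a power $q>1$ of $p$ that is divisible by $[N:N_0]$ and congruent to $1$ modulo $|N_0|$. Take
\[
w=\eps+(q-1)\eps\pi_{N_0}+(q^j-q)\pi_N
\]
with $j$ large. A character of $R$ sends $w$ to a power of $p$ if it is trivial on $N_0$, and to $1$ otherwise. So $\fm$ is the only maximal ideal containing $w$. In both cases, $z_lw$ divides some $z_k$ by \Cref{heights}.
\end{proof}

Not every pair $(\mu,\bn)$ occurs: in \Cref{order2}, $\mathbf u=\mathbf v=3^\infty$ forces $t=0$.

\section{Other grading groups}\label{s:other}

The invariants in \Cref{closed} range over a standard Borel space and are taken modulo a countable abelian group. We now determine when a classification of this form can exist. The obstructions already appear for unital limits of elementary gradings, over any field.

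For a countable group $G$, consider the Polish space of all sequences $(x_0,c_1,c_2,\dots)$ of nonzero elements of $\ZZ_{\ge0}G$. Each defines a limit of unital embeddings with $\cD_n=\FF$, in which $V_0$ and $M_{n-1,n}$ have graded dimensions $x_0$ and $c_n$. Let $\cong_G$ be the relation of having isomorphic limits.

An equivalence relation is \emph{Borel reducible} to another if it is the preimage of the latter under a Borel map. It is \emph{smooth} if it is Borel reducible to equality of real numbers. A Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes. We use the following facts.
\begin{itemize}
\item The relation $E_0$ of eventual equality on $\{0,1\}^{\mathbb N}$ is not smooth, and $E_0^{\mathbb N}$ is not Borel reducible to any Borel equivalence relation with countable classes \cite{HK}.
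\item Orbit relations of Borel actions of countable abelian groups are hyperfinite \cite{GJ}.
\item A Borel equivalence relation with countable classes is hyperfinite if it is contained in, or Borel reducible to, a hyperfinite one. The orbit relation of an almost everywhere free action of a nonabelian free group that preserves a probability measure is not hyperfinite \cite[\S1]{JKL}.
\end{itemize}

\begin{Thm}\label{complexity}
Let $G$ be a countable group that is abelian or finite.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The relation $\cong_G$ is smooth if and only if $G$ is torsion-free abelian.
\item It is Borel reducible to the orbit relation of a Borel action of a countable abelian group if and only if $G$ is abelian with finite torsion subgroup.
\end{enumerate}
\end{Thm}
\begin{proof}
\emph{Sufficiency.} Let $G$ be abelian with finite torsion subgroup, and take $\Phi=1$. A reduced subsequence can be chosen in a Borel way. By \Cref{cones}, the triple $(\eps,\eps x_0,K^+(\FF))$ is a complete invariant modulo the action of $\KK^\times$ on the last two entries. If $G$ is torsion-free, then $\KK$ is a field, and the subset $K^+(\FF)/x_0$ of $\KK$ is itself a complete invariant.

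\emph{Abelian groups with torsion.} Choose finite subgroups $1=G_0<G_1<\cdots$ such that infinitely many primes divide none of the orders $h_k=|G_k|$. The chain can be taken infinite if the torsion subgroup is infinite; otherwise we stop at $G_1$. Choose distinct primes $p_{k,n}$, $k,n\ge1$, dividing no $h_j$, and let $f_k=\pi_{G_{k-1}}-\pi_{G_k}$. For $\xi\in\{0,1\}^{\mathbb N}$, put $t_0=0$ and $t_n=p_{k,n}^{\xi(n)}$, and define
\[
c_{k,n}(\xi)=h_k\bigl(1+(t_n-1)f_k+(q_{k,n}-1)\pi_{G_k}\bigr)\qquad(n\ge0).
\]
Here $q_{k,n}$ is a power of $h_k$, independent of $\xi$ and so large that $c_{k,n}(\xi)\in\ZZ_{\ge0}G$.

Let $\cB_k(\xi)$ be the limit defined by $(c_{k,0},c_{k,1},\dots)$. Since $c_{k,0}f_k=0$, the products $c_{k,0}\cdots c_{k,n}$ do not depend on $\xi$. So if $\xi\mathrel{E_0}\xi'$, the two sequences of embeddings eventually coincide, and $\cB_k(\xi)\cong\cB_k(\xi')$. The algebra $\bigotimes_k\cB_k(\xi_k)$ is the limit defined by listing all $c_{k,n}(\xi_k)$ in a fixed order. Thus it depends only on the $E_0$-classes of the $\xi_k$.

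Conversely, by \Cref{intertwine}, the direct limit of copies of $f_k\ZZ G$ under multiplication by the listed elements is an isomorphism invariant. On this free abelian group, $c_{k,n}$ acts as the integer $h_kt_n$, and $c_{j,n}$ with $j\ne k$ acts as a power of $h_j$. So any nonzero element of the limit has $p_{k,n}$-height $\xi_k(n)$ for almost all $n$, which recovers the $E_0$-class of $\xi_k$. Hence $E_0$ is Borel reducible to $\cong_G$, and so is $E_0^{\mathbb N}$ if the torsion subgroup is infinite.

\emph{Finite nonabelian groups.} We adapt an argument used for torsion-free abelian groups of finite rank; see \cite{Th}. Let $B$ be a noncommutative simple component of $\QQ G$, with identity $f$, and let $O=f\ZZ G$. Note that $|G|O\subseteq\ZZ G$.

Let $K$ be the union of an increasing sequence of left modules $Oy_n^{-1}$, $y_n\in B^\times$, and suppose that $|G|K=K$. Passing to a subsequence, we may assume that $a_n=y_{n-1}^{-1}y_n\in|G|O$. Let $\cA(K)$ be the limit defined by $x_0=|G|\pi_G$ and $c_n=a_n+t_n\pi_G$, where $t_n$ is a multiple of $n!\,|G|$ exceeding $n|G|\,\|a_n\|_1$. Put $\tau_n=t_1\cdots t_n$. We claim that
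\begin{equation}\label{lattices}
\cA(K)\cong\cA(K')\iff K\lambda=K'\text{ for some }\lambda\in B^\times.
\end{equation}
The module $K$ is the direct limit of copies of $O$ under right multiplication by the $c_n$. So an isomorphism of algebras gives $K\cong K'$ by \Cref{intertwine}, and any such isomorphism of modules is right multiplication by a unit of $B$. Conversely, let $K\lambda=K'$. For fixed $n$ and large $m$, the element
\[
u=y_n^{-1}\lambda y'_m+(\tau'_m/\tau_n)\pi_G
\]
lies in $\ZZ G$, and it is nonnegative because $\|y'_m\|_1/\tau'_m\to0$. Likewise, $w=(y'_m)^{-1}\lambda^{-1}y_l+(\tau_l/\tau'_m)\pi_G$ lies in $\ZZ_{\ge0}G$ for large $l$. We have $uw=c_{n+1}\cdots c_l$ and $x_nu=x'_m$, together with the symmetric identities. So \Cref{intertwine} applies, and \eqref{lattices} is proved.

The group $B^\times$ is Zariski dense in a nonsolvable connected algebraic group, so it contains a free subgroup $\Gamma$ of rank $2$ by the Tits alternative \cite{Ti}. Choose a prime $p\equiv1\pmod{|G|}$ so large that $\Gamma$ consists of units of $O_p=O\otimes\ZZ_p$, where $\ZZ_p$ now denotes the $p$-adic integers. Then $O_p$ is a product of copies of $\mathrm{M}_d(\ZZ_p)$ with $d\ge2$. For $\ell\in\mathbb P^{d-1}(\QQ_p)$, let $I_\ell\subseteq B\otimes\QQ_p$ be the left ideal of matrices in the first factor whose rows lie in $\ell$. Put
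\[
K_\ell=B\cap(O_p+I_\ell).
\]
Each $O_p+p^{-k}(I_\ell\cap O_p)$ is a free $O_p$-module of rank one and, by density, has a generator $z_k\in B^\times$. So $K_\ell$ is the directed union of the modules $q^{-1}Oz_k$ with $q$ prime to $p$, and $\cA(K_\ell)$ is defined. All choices are made from countable sets, so they can be made Borel in $\ell$.

The closure of $K_\ell$ is $O_p+I_\ell$, and its largest $\QQ_p$-subspace is $I_\ell$. Hence $K_\ell\lambda=K_{\ell'}$ implies $\ell\lambda=\ell'$. Also $K_\ell\gamma=K_{\ell\gamma}$ for $\gamma\in\Gamma$. By \eqref{lattices}, the preimage of $\cong_G$ on $\mathbb P^{d-1}(\QQ_p)$ is a Borel equivalence relation with countable classes that contains the orbit relation of $\Gamma$. This group preserves the $\mathrm{GL}_d(\ZZ_p)$-invariant probability measure. Its nontrivial elements are not central in $B$, so they act by nonscalar matrices, and their fixed sets have measure zero. Therefore the preimage is not hyperfinite, and neither of the reductions in (a) and (b) exists.
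\end{proof}

\end{document}
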